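\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\op}[1]{\left\|#1\right\|_{\mathrm{op}}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}

\title[Microlocal partition of energy]{Microlocal partition of energy for radial, polynomial and homogeneous dispersion relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u=e^{itP(D)}u_0$, where $P$ is radial, or polynomial, or homogeneous of degree different from $1$ without critical points. We prove that the sharp cut-off to $|x|>|t\nabla P(\xi)|$ is bounded on $L^2$ uniformly in time. It retains asymptotically a quarter of the energy of every solution if and only if the infinity Laplacian of $P$ is nonzero almost everywhere. This removes the monotonicity, the power-type behaviour and the frequency cut-offs from theorems of H.~Yang, and extends them to non-radial equations. For some $P$ with invertible Hessian the proportion is $4/9$. The quarter law for all $P$ with nonzero infinity Laplacian is shown to be equivalent to the $L^2$ bound for maximal spherical Fourier integrals, which remains open.
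\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
For the free wave equation in odd dimension, the energies found outside the light cone as $t\to+\infty$ and as $t\to-\infty$ add up to the total energy \cite{DKM}. In even dimension a correction appears \cite{CKS}. Delort \cite{De} proved a microlocal version for the half-wave equation in every dimension, and an analogue for the Schr\"odinger equation. The general question concerns
\begin{equation}\tag{E}
\Big(\frac{\partial_t}{i}-P(D)\Big)u=0,\qquad u|_{t=0}=u_0\in L^2(\R^d).
\end{equation}
Fix $\chi\in C_c^\infty(\R^d)$ with $\chi(0)=1$. For $\delta\in\R$ put
\[
a_\infty(t,x,\xi)=\one_{|x|>|t\nabla P(\xi)|},\qquad
a_\delta(t,x,\xi)=\chi\Big(\frac{x+t\nabla P(\xi)}{|t|^{1/2+\delta}}\Big)a_\infty(t,x,\xi).
\]
For $\delta\in\R\cup\{\infty\}$ the truncated energy is $E_\delta(u_0,t)=\|\Op(a_\delta(t))u(t)\|_{L^2}^2$.

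The most general result known to us is due to Yang \cite[Theorem 1.1]{Ya}. Suppose that $P$ is radial, and that $P'(\rho)$ is positive, monotone and behaves, with its derivatives, like a nonzero power of $\rho$ at $0$ and at $\infty$. Then $E_\delta$ tends to $0$ if $\delta<0$, to an explicit quadratic form if $\delta=0$, and to $\frac14\|u_0\|^2$ if $0<\delta<\frac12$ and $\chi$ is radial. When $P'$ has a finite nonzero limit at $0$ or $\infty$, as for the Klein--Gordon equation, the symbol is modified in \cite{Ya} by a time-dependent frequency cut-off or by a weight. Whether this is necessary is left open in \cite[Section 2]{Ya}. We show that it is not, and we find the exact condition on $P$.

\subsection{Main results}
Throughout, $P$ is real and smooth on an open set $\Omega\subset\R^d$ of full measure. We write
\[
v=|\nabla P|^2,\qquad H=\nabla^2P,\qquad q=H\nabla P\cdot\nabla P=\tfrac12\nabla P\cdot\nabla v .
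\]
Thus $q$ is Aronsson's infinity Laplacian of $P$ \cite{Ar}. Let $\Omega_0=\{q\ne0\}$ and $\Omega_1=\{\nabla v\neq0\}$, so that $\Omega_0\subset\Omega_1\subset\Omega$. We consider three hypotheses.
\begin{itemize}
\item[(Rad)] The function $v$ is radial.
\item[(Pol)] The function $v$ is a polynomial.
\item[(Hom)] On $\R^d\setminus\{0\}$, $P$ is smooth, positively homogeneous of degree $\neq1$, and $\nabla P\ne0$.
\end{itemize}
For $(c_1,c_2,c_3)\in\R^3\setminus\{0\}$ set
\[
M(c_1,c_2,c_3)=\frac12+\frac1{2\pi i}\,\mathrm{p.v.}\!\int_\R e^{i(c_1\sigma+c_2\sigma^2+c_3\sigma^3)}\frac{d\sigma}\sigma .
\]
This function is bounded (Lemma \ref{lem:scalar}). On $\Omega_0$ define
\[
\mu_\pm(\xi)=\frac1{(2\pi)^d}\int\hat\chi(\eta)\,e^{\mp\frac i2H(\xi)\eta\cdot\eta}\,M\big(\eta\cdot\nabla v(\xi),\mp2q(\xi),0\big)\,d\eta .
\]

\begin{theorem}\label{thm:main}
Assume one of {\rm(Rad), (Pol), (Hom)}, and assume $q\ne0$ almost everywhere. The following limits hold for every $u_0\in L^2$ as $t\to\pm\infty$.

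{\rm(i)} If $\delta<0$, then $E_\delta(u_0,t)\to0$.

{\rm(ii)} If $\delta=0$, then $E_\delta(u_0,t)\to\|\mu_\pm(D)u_0\|^2$.

{\rm(iii)} If $0<\delta\le\infty$, then
\begin{equation}\label{eq:half}
\big\|\Op(a_\delta(t))u(t)-\tfrac12u(t)\big\|\to0,\qquad\text{hence}\qquad E_\delta(u_0,t)\to\tfrac14\|u_0\|^2 .
\end{equation}
For an arbitrary $P$, the same limits hold whenever $\hat u_0\in L^2$ has compact support in $\Omega_0$.
\end{theorem}

\begin{remark}\rm
Where $H$ is invertible, we shall see that
\begin{equation}\label{eq:G}
|\mu_\pm|^2=\frac1{(2\pi)^d|\det H|}\Big|\int_{\pm y\cdot\nabla P<0}e^{\pm\frac i2H^{-1}y\cdot y}\chi(y)\,dy\Big|^2 .
\end{equation}
For $P$ as in \cite{Ya} and real even $\chi$, this is the function $G_\chi$ found there. The theorem covers $P=\langle\xi\rangle$ with the unmodified symbol. It also covers the gravity-capillary relation $P=((g\rho+\sigma\rho^3)\tanh(h\rho))^{1/2}$, whose group velocity need not be monotone, and the Zakharov--Kuznetsov and non-elliptic Schr\"odinger equations.
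\end{remark}

Most of the work lies in the following bounds, where $\op a=\|\Op(a)\|_{\mathcal L(L^2)}$.

\begin{theorem}\label{thm:bdd}
{\rm(i)} There is an absolute constant $C$ such that $\op{\one_{|x|>N(|\xi|)}}\le C$ for every dimension and every measurable $N:(0,\infty)\to[0,\infty)$.

{\rm(ii)} For every real polynomial $V$ of degree at most $n$, $\op{\one_{|x|^2>V(\xi)}}\le C(n,d)$.

{\rm(iii)} Under each of {\rm(Rad), (Pol), (Hom)}, $\op{a_\delta(t)}$ is bounded uniformly in $t\ne0$ and $\delta$. For arbitrary $P$ and compact $\cK\subset\Omega_1$, so is $\op{a_\delta(t)\one_\cK(\xi)}$.
\end{theorem}

Part (i) is a Carleson theorem for Hankel transforms that is uniform in the order. For a fixed order it is due to Kanjin \cite{Ka} and Prestini \cite{Pr}. Uniform estimates for a fixed radius of truncation go back to C\'ordoba \cite{Co} and Mockenhaupt \cite{Mo}.

The strong convergence in \eqref{eq:half} also removes the frequency cut-off from the Klein--Gordon theorem of \cite{Ya}.

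\begin{corollary}\label{cor:KG}
Let $(\partial_t^2-\Delta+1)w=0$ with data $(w_0,w_1)\in H^1\times L^2$, and let $A(t)=\Op(\one_{|x|>|t\xi|/\langle\xi\rangle})$. As $t\to\pm\infty$,
\[
\|A(t)\partial_tw\|^2+\|A(t)\nabla w\|^2+\|A(t)w\|^2\to\tfrac14\big(\|w_0\|_{H^1}^2+\|w_1\|^2\big).
\]
\end{corollary}

\begin{proof}
Each of $\partial_tw,\partial_jw,w$ has the form $e^{it\langle D\rangle}f_++e^{-it\langle D\rangle}f_-$ with $f_\pm\in L^2$. Since $A(t)=A(-t)$, \eqref{eq:half} shows that $A(t)$ halves each of them, up to $o(1)$ in $L^2$. Conservation of energy gives the result.
\end{proof}

\subsection{Sharpness of the hypotheses}
The condition on $q$ cannot be weakened.

\begin{theorem}\label{thm:iff}
Let $P$ be radial, or be a polynomial, or satisfy {\rm(Hom)}. Then $\lim_{t\to+\infty}E_\infty(u_0,t)=\frac14\|u_0\|^2$ for all $u_0\in L^2$ if and only if $q\ne0$ a.e. For radial $P$ this condition means $P''(\rho)\ne0$ a.e. For a polynomial it means $\deg P\ge2$.
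\end{theorem}

On $\Omega_1\setminus\Omega_0$ a different constant appears.

\begin{theorem}\label{thm:49}
Assume one of {\rm(Rad), (Pol), (Hom)}, and $\nabla v\ne0$ a.e. If $\frac16<\delta\le\infty$, then for all $u_0\in L^2$,
\[
\lim_{t\to\pm\infty}E_\delta(u_0,t)=\tfrac14\|\one_{q\ne0}(D)u_0\|^2+\tfrac49\|\one_{q=0}(D)u_0\|^2 .
\]
\end{theorem}

For example, let $P(\xi)=\arg\xi$ on the slit plane. Then $v=|\xi|^{-2}$, $q=0$ and $\det H=-|\xi|^{-4}$. The Hessian is invertible, yet the limit is $\frac49\|u_0\|^2$ for every $u_0$.

One would like to drop (Rad), (Pol), (Hom) altogether. We do not prove or disprove that this is possible for $d\ge2$, but we identify the question. Let $\mathcal S_Rf=\one_{|D|\le R}f$ and $\mathcal S_*f=\sup_{R>0}|\mathcal S_Rf|$.

\begin{theorem}\label{thm:lusin}
In each dimension $d$ the following are equivalent.

{\rm(a)} $\mathcal S_*$ is bounded on $L^2(\R^d)$.

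{\rm(b)} For every $P$ with $q\ne0$ a.e., the operators $\Op(a_\delta(t))$ are uniformly bounded and the limits of Theorem \ref{thm:main} hold for all $u_0\in L^2$.

{\rm(c)} For every real-analytic $P$ on $\R^d$ with $q\not\equiv0$, $\Op(a_\infty(t))$ is bounded for large $t$, and $\lim_{t\to+\infty}E_\infty(u_0,t)=\frac14\|u_0\|^2$ for all $u_0\in L^2$.
\end{theorem}

For $d=1$, (a) is the Carleson--Hunt theorem, so (b) holds. For $d\ge2$, (a) would imply Lusin's conjecture on spherical summation, which is open on $\R^d$. See \cite{Zh}, where its analogue on closed manifolds is disproved.

\subsection{Plan of this paper}
Sections \ref{sec:rad} and \ref{sec:nonrad} prove Theorem \ref{thm:bdd}. In Section \ref{sec:lim} we write the sharp cut-off as a singular integral of Schr\"odinger propagators in the variable $\xi$, and deduce Theorems \ref{thm:main} and \ref{thm:49}. Section \ref{sec:sharp} proves Theorems \ref{thm:iff} and \ref{thm:lusin}. Auxiliary lemmas are proved in two appendices.

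\subsection{Notations and conventions}
We write $\|\cdot\|$ for $L^2$ norms and for operator norms on $L^2$. For bounded measurable $a$ and $\hat f=\mathcal Ff\in L^1\cap L^2$,
\[
\Op(a)f(x)=(2\pi)^{-d}\int e^{ix\cdot\xi}a(x,\xi)\hat f(\xi)\,d\xi .
\]
We fix $0\le m\in C_c^\infty((\frac12,2))$ with $\sum_{s\in2^\Z}m(sz)=\one_{z>0}$, and put $\phi(z)=1-\sum_{k\ge1}m(2^{-k}z)$. Thus $\phi=1$ for $z\le1$ and $\phi=0$ for $z\ge2$. The Carleson--Hunt theorem \cite{Ca,Hu} is used in the form
\begin{equation}\label{eq:CH}
\|\mathcal Cf\|_{L^2(\R)}\lesssim\|f\|_{L^2(\R)},\qquad \mathcal Cf(\zeta)=\sup_{b'<b}\Big|\int_{b'}^be^{i\zeta y}f(y)\,dy\Big| .
\end{equation}

\section{$L^2$-boundedness of truncation operators: radial symbols}\label{sec:rad}

All constants in this section are absolute.

\begin{proposition}\label{prop:hankel}
For $\nu\ge0$ let $k_\nu(z)=e^zJ_\nu(e^z)$. Then, for $f\in L^2(\R)$,
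\[
\Big\|\sup_{b\in\R}\Big|\int_{-\infty}^bk_\nu(z)f(z-x)\,dz\Big|\Big\|_{L^2(dx)}\lesssim\|f\| .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:bdd}(i)]
It suffices to treat $\one_{|x|\le N(|\xi|)}$. For $d=1$, exchange $x$ and $\xi$ (Lemma \ref{lem:basic}) and use \eqref{eq:CH}. For $d\ge2$, expand $\hat f$ in spherical harmonics. The operator becomes an orthogonal sum of operators on $L^2(0,\infty)$ with kernels $\sqrt{r\rho}\,J_\nu(r\rho)\one_{r\le N(\rho)}$, where $\nu=l+\frac d2-1$, $l\ge0$, up to unimodular factors. Transpose, and make the unitary substitutions $\rho=e^x$, $r=e^y$. The kernel becomes $k_\nu(x+y)\one_{y\le\log N(e^x)}$, and Proposition \ref{prop:hankel} applies.
\end{proof}

\subsection{Study of the kernel}
For $e^z>\nu$ let $\tau(z)=(e^{2z}-\nu^2)^{1/2}$. Let $\theta$ be a primitive of $\tau$, and let $A=e^z\tau^{-1/2}=\sqrt{\tau'}$. For $j\ge0$ put
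\[
\tau_j=2^j(1+\nu)^{2/3},\qquad \ell_j=\frac{\tau_j^2}{\tau_j^2+\nu^2},\qquad A_j=\Big(\frac{\tau_j}{\ell_j}\Big)^{1/2}.
\]
Define $z_j$ by $\tau(z_j)=\tau_j$, and let $U_j=[z_j,z_{j+1})$. The $\ell_j$ are nondecreasing, and $1\le\ell_j^{-1}\le2\tau_0$. From $\tau\tau'=\tau^2+\nu^2$ we get $|U_j|\sim\ell_j$ and, on $U_j$,
\begin{equation}\label{eq:tau}
\tau'\sim\tau_j/\ell_j,\qquad|\tau''|\lesssim\tau_j/\ell_j^2,\qquad A\sim A_j,\qquad|A'|\lesssim A_j/\ell_j .
\end{equation}

\begin{lemma}\label{lem:LG}
We have $k_\nu=\operatorname{Re}(c_\nu Ae^{i\theta})\one_{z\ge z_0}+r_\nu$, with $|c_\nu|=\sqrt{2/\pi}$ and $\|r_\nu\|_{L^1}\lesssim1$.
\end{lemma}

\begin{proof}
The function $J(z)=J_\nu(e^z)$ solves $J''+(e^{2z}-\nu^2)J=0$. By the Liouville--Green theorem \cite[Ch.~6, Theorem 2.2]{Ol}, this equation has on $[z_0,\infty)$ a solution $\tau^{-1/2}e^{i\theta}(1+\varepsilon)$ with
\[
|\varepsilon(z)|\le\exp\Big(\int_z^\infty\tau^{-1/2}|(\tau^{-1/2})''|\Big)-1 .
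\]
By \eqref{eq:tau}, the integral over $U_j$ is $O((\tau_j\ell_j)^{-1})$. Moreover $\tau_j\ell_j$ at least doubles with $j$, and $\tau_j\ell_j\ge2^{j-1}$. Hence $|\varepsilon|\lesssim(\tau_j\ell_j)^{-1}$ on $U_j$. The real solution $J$ is the real part of a multiple $c_\nu$ of this one, and the asymptotics of $J_\nu$ at infinity give $|c_\nu|$. So $\int_{U_j}|r_\nu|\lesssim A_j/\tau_j\lesssim2^{-j/2}$.

It remains to bound $\int_{-\infty}^{z_0}|k_\nu|=\int_0^{e^{z_0}}|J_\nu|$. If $\nu\le8$, use $|J_\nu|\le1$. If $\nu>8$, then $e^{z_0}\le\nu+C\nu^{1/3}$ and $|J_\nu|\le\nu^{-1/3}$ \cite{La}. This handles $z\ge z_*:=\log(\nu-\nu^{1/3})$. For $z\le z_*$ we have $\nu^2-e^{2z}\ge\nu^{4/3}$, and $J(-\infty)=0$. The maximum principle gives $|J(z)|\le\nu^{-1/3}e^{-\nu^{2/3}(z_*-z)}$, so this range contributes at most $1$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:hankel}}
By Lemma \ref{lem:LG} and Young's inequality, we may replace $k_\nu$ by $Ae^{i\theta}\one_{z\ge z_0}$. Put
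\[
K_jf(x)=\int_{U_j}Ae^{i\theta}f(z-x)\,dz,\qquad K_j^\sharp f(x)=\sup_{b\in U_j}\Big|\int_{z_j}^bAe^{i\theta}f(z-x)\,dz\Big| .
\]
Write $f=\sum_{i\ge0}f_i$, where $f_i$ has spectrum in $\tau_i\le|\zeta|<\tau_{i+1}$ for $i\ge1$, and $f_0$ in $|\zeta|<\tau_1$. Set $f_i=0$ for $i<0$. We claim that
\begin{equation}\label{eq:ij}
\|K_j^\sharp f_i\|\lesssim2^{-|i-j|/2}\|f_i\| .
\end{equation}

Suppose $|i-j|\le2$. The variation of $A$ on $U_j$ is $O(A_j)$, so an integration by parts replaces $A$ by the constant $A_j$. Extend $\theta|_{U_j}$ to $\tilde\theta\in C^2(\R)$ with $\tilde\theta''\sim A_j^2$. Then \eqref{eq:ij} follows, after a dilation, from Lemma \ref{lem:curved} with $\Phi(x,y)=\tilde\theta((x+y)/A_j)$.

Suppose $|i-j|\ge3$, and let $\tau_*=\max(\tau_i,\tau_j)$. Then $|\tau(z)+\zeta|\sim\tau_*$ for $z\in U_j$ and $\zeta$ in the spectrum of $f_i$. Let $h(z,x)$ and $r(z,x)$ be the values at $z-x$ of the functions obtained from $f_i$ by the Fourier multipliers
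\[
\frac{A(z)}{i(\tau(z)+\zeta)}\qquad\text{and}\qquad\partial_z\frac{A(z)}{i(\tau(z)+\zeta)} .
\]
Then $Ae^{i\theta}f_i(z-x)=\partial_z(e^{i\theta}h)-e^{i\theta}r$. Normalize $\|f_i\|=1$. By \eqref{eq:tau}, Plancherel's theorem and $\ell_j^{-1}\le2\tau_i$, the norms in $L^2(dx)$ satisfy
\[
\|h\|\lesssim A_j/\tau_*,\qquad\|\partial_zh\|\lesssim A_j\tau_i/\tau_*,\qquad\|r\|\lesssim A_j/(\ell_j\tau_*).
\]
We have $K_j^\sharp f_i\le2\sup_{U_j}|h|+\int_{U_j}|r|$ and $\sup_{U_j}|h|^2\lesssim\int_{U_j}(\ell_j^{-1}|h|^2+|h||\partial_zh|)$. Hence $\|K^\sharp_jf_i\|^2\lesssim A_j^2\ell_j\tau_i/\tau_*^2=\tau_i\tau_j/\tau_*^2$, which is \eqref{eq:ij}.

The maximal function to be estimated is at most
\[
\sum_{n\in\Z}\Big[\sup_J\Big|\sum_{j\le J}K_jf_{j+n}\Big|+\Big(\sum_j|K_j^\sharp f_{j+n}|^2\Big)^{1/2}\Big].
\]
For fixed $n$, the functions $K_jf_{j+n}$ have spectra in disjoint increasing annuli. So the sums over $j\le J$ are partial Fourier integrals of one function. By \eqref{eq:CH} and \eqref{eq:ij}, the bracket has norm $O(2^{-|n|/2}\|f\|)$. Summing over $n$ finishes the proof. \qed

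\section{$L^2$-boundedness of truncation operators: non-radial symbols}\label{sec:nonrad}

We first prove Theorem \ref{thm:bdd}(ii). Until the end of Section \ref{ss:one}, constants depend only on $n$ and $d$. After exchanging $x$ and $\xi$, the symbol is $\one_{p>0}$ with $p=|\xi|^2-V(x)$. We may assume that $V$ is not constant.

We decompose according to the size of an oscillation, as is usual for polynomial phases \cite{RS,SW}, and we use a stopping-time metric in the spirit of \cite{Fe}. For $s>0$ let
\[
V_{a,\beta}=(\xi\cdot\partial_x)^a\partial_x^\beta V,\qquad\kappa_s(x,\xi)=\Big(\sum_{a+|\beta|\ge1}s^{2+2a+|\beta|}V_{a,\beta}^2\Big)^{1/2}>0 .
\]
This measures the oscillation of $sV$ along a Schr\"odinger wave packet of lifespan $s$. The ratio $\kappa_s/s$ increases with $s$. The dilation $(x,\xi)\mapsto(\sqrt s\,x,\xi/\sqrt s)$ turns $sp$ and $\kappa_{s\sigma}$ into the functions $p$ and $\kappa_\sigma$ attached to the polynomial $sV(\sqrt s\,\cdot)$. We call this \emph{rescaling}. Taylor's formula gives, for $R\ge1$,
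\begin{equation}\label{eq:taylor}
\kappa_1(x+\sigma\xi+y',\xi+\eta)\lesssim R^n\kappa_1(x,\xi)\qquad\text{if }|\sigma|,|y'|,|\eta|\le R .
\end{equation}
For $s\in2^\Z$ define
\[
b_{s,1}=m(sp)\phi(\kappa_s),\qquad b_{s,K}=m(sp)m(\kappa_s/K)\quad(K=2,4,8,\dots).
\]
These nonnegative symbols add up to $\one_{p>0}$. Let $B_{s,K}=\Op(b_{s,K})$.

\begin{proposition}\label{prop:poly}
{\rm(i)} All finite sums $\sum_sB_{s,1}$ are uniformly bounded.

{\rm(ii)} There is $N=N(n,d)$ such that, for $K\ge2$ and $s\le s'$,
\[
\|B_{s,K}^*B_{s',K}\|+\|B_{s,K}B_{s',K}^*\|\lesssim K^Ns/s' .
\]

{\rm(iii)} For $K\ge2$, $\|B_{s,K}\|\lesssim K^{-1/(10n)}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:bdd}(ii)]
For $K\ge2$, the Cotlar--Stein lemma bounds each finite sum $\sum_sB_{s,K}$ by
\[
C\sum_{k\ge0}\min\big(K^{-1/(10n)},K^{N/2}2^{-k/2}\big)\lesssim K^{-1/(10n)}\log K .
\]
Sum over $K$, add (i), and pass to the limit with Lemma \ref{lem:basic}(i).
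\end{proof}

\subsection{Interaction between scales}
We prove (i) and (ii). Fix $K\ge1$. For $X=(x,\xi)$ define $w=w(X)>0$ by $\kappa_w(X)=K$, and put
\[
g_X(y,\eta)=Q^{-1}y\cdot y+Q\eta\cdot\eta,\qquad Q=wI+w^2\,\xi\otimes\xi .
\]
This metric equals its symplectic dual, is even in $\eta$, and is compatible with rescaling. We claim that
\begin{equation}\label{eq:temp}
\Big(\frac{w(X')}{w(X)}\Big)^{\pm1}+\Big(\frac{g_{X'}}{g_X}\Big)^{\pm1}\lesssim R^{4n+2},\qquad R=1+g_X(X'-X)^{1/2}.
\end{equation}
By rescaling, assume $w(X)=1$, and write $X'-X=(y,\eta)$. Then $|\eta|,|\xi\cdot\eta|\le R$. Also $y=y'+\sigma\xi$, where $y'=Q^{-1}y$ and $\sigma=\xi\cdot y'$ satisfy $|y'|^2+\sigma^2=Q^{-1}y\cdot y\le R^2$. So $\kappa_1(X')\lesssim R^nK$ by \eqref{eq:taylor}. Since $y=(y'-\sigma\eta)+\sigma(\xi+\eta)$, we likewise get $K\lesssim R^{2n}\kappa_1(X')$. As $\kappa_s/s$ increases, $w(X')^{\pm1}\lesssim R^{2n}$. Finally, the forms $I+\xi\otimes\xi$ and $I+(\xi+\eta)\otimes(\xi+\eta)$ are comparable within a factor $CR^2$. This proves \eqref{eq:temp}.

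Thus $g$ is a H\"ormander metric and $w$ is an admissible weight, with structure constants independent of $V$ and $K$. We use the following facts from the Weyl calculus \cite[Theorems 18.5.4, 18.5.10, 18.6.3]{Ho}; see also \cite[Ch.~2]{Le}. For a metric even in $\eta$, the classes $\Op S(\omega,g)$ are the same in the standard and Weyl quantizations. Composition multiplies the weights. Operators in $\Op S(1,g)$ are bounded on $L^2$. Each of these estimates involves only the structure constants and finitely many seminorms.

Let $X\in\operatorname{supp}b_{s,K}$, and rescale so that $w(X)=1$. Then $s\le2$, and also $s\ge\frac12$ if $K\ge2$. On the unit ball of $g_X$, the polynomials $Y\mapsto p(X+Y)-p(X)$ and $Y\mapsto\kappa_s^2(X+Y)$ are $O(K)$ and $O(K^2)$ respectively. Their degrees are bounded, so their derivatives along $g_X$-unit vectors obey the same bounds. Hence the seminorm of order $l$ of $b_{s,K}$ in $S(1,g)$ is $O_l(K^l)$.

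The supports of the $m(sp)$ have bounded overlap, which gives (i). For $K\ge2$ we have $w\sim s$ on the support of $b_{s,K}$. So $b_{s,K}\in S(s/w,g)$ and $b_{s',K}\in S(w/s',g)$, with seminorms $O_l(K^l)$. Composition gives (ii).

\subsection{Study of a single scale}\label{ss:one}
We prove (iii). By rescaling, $s=1$. Write $\kappa=\kappa_1$ and
\[
b=m(\kappa/K),\qquad b'=2i\xi\cdot\partial_xb+\Delta_xb,\qquad\text{so that}\quad[\Delta,\Op(b)]=\Op(b').
\]
Each of $\partial_{x_j}$, $\partial_{\xi_j}$, $\xi\cdot\partial_x$ maps $V_{a,\beta}$ to a bounded multiple of another such function. Hence $b$ and $b'$ are bounded in $C_b^\infty(\R^{2d})$. They are supported where $\kappa\sim K$.

By Lemma \ref{lem:basic}(iii), we must estimate $\one_I(V)\Op(b)\one_J(-\Delta)$ for unit intervals $I,J$. Subtracting a constant from $V$, which does not change $b$, we assume $I\subset[-1,1]$. By \eqref{eq:sob}, applied with $\lambda\in J$, it suffices to show that
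\begin{equation}\label{eq:goal}
\int_0^1\|\one_{|V|\le1}\,e^{i\sigma\Delta}\Op(c)f\|^2d\sigma\lesssim K^{-1/(5n)}\|f\|^2,\qquad c\in\{b,b'\}.
\end{equation}
We may assume that $K$ is large. Put $L=\sqrt K$ and $\rho=(\sum_{|\beta|\ge0}|\partial^\beta V|^2)^{1/2}$. Then
\[
\one_{|V|\le1}\le\omega+\one_F,\qquad\omega=\phi(\rho/L),\qquad F=\{|V|\le1,\ \rho>L\}.
\]

\emph{The term $\omega$.} The function $\omega$ is bounded in $C_b^\infty$. The operator $\int_0^1e^{-i\sigma\Delta}\omega e^{i\sigma\Delta}d\sigma$ has Weyl symbol $\bar\omega=\int_0^1\omega(x+2\sigma\xi)\,d\sigma$. For each $(x,\xi)$, one of the polynomials $\sigma\mapsto\partial^\beta V(x+2\sigma\xi)$ has a coefficient of size $\gtrsim\kappa(x,\xi)$. By Remez's inequality, the set of $\sigma\in[0,1]$ with $\rho(x+2\sigma\xi)\le2L$ has measure $O((L/\kappa)^{1/n})$. So for all $\gamma$,
\[
|\partial^\gamma\bar\omega|\lesssim_\gamma L^{1/n}(1+\kappa)^{-1/n},\qquad|\partial^\gamma c|\lesssim_\gamma K^{-1/n}(1+\kappa)^{1/n}.
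\]
By \eqref{eq:taylor}, $1+\kappa$ is an admissible weight for the Euclidean metric. Therefore $\|\Op^w(\bar\omega)\Op(c)\|\lesssim(L/K)^{1/n}$. This term contributes $O(K^{-1/(2n)})\|f\|^2$ to \eqref{eq:goal}.

\emph{The term $\one_F$.} Let $\Sigma$ be the union of the sets $\{W=0,\ \nabla W\ne0\}$, with $W=\partial^\beta V$ and $|\beta|<n$. We first show that $F$ lies within distance $CL^{-1/n}$ of $\Sigma$.

Let $x\in F$ and $D_k=\max_{|\beta|=k}|\partial^\beta V(x)|$. Take $r=C_1L^{-1/n}\le1$, with $C_1$ so large that $\max_kr^kD_k>1$. Choose $k$ maximizing $4^{k^2}r^kD_k$. Since $D_0\le1$, we have $k\ge1$. With $r'=16^kr$, maximality gives
\[
D_{k-1}\le r'D_k/4,\qquad(r')^iD_{k+i}\le4^{-i^2}D_k\quad(i\ge1).
\]
Choose $W=\partial^\beta V$ with $|\beta|=k-1$, and $j$, such that $|\partial_jW(x)|=D_k$. On the segment $x+ze_j$, $|z|\le r'$, Taylor's formula gives $|\partial_jW|\ge D_k/2$. As $|W(x)|\le r'D_k/4$, the segment meets $\Sigma$.

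Next we show that $\Sigma$ is $C$-tame, in the sense of Appendix \ref{app:A}. We use the quasi-convex decomposition with parameters \cite[\S1]{KP} (see also \cite{KC}): a semialgebraic set $Z\subset\R^d\times\R^k$ is a finite union of sets $Z^i$ such that any two points $x,y$ of a fibre $Z^i_z\subset\R^d$ are joined in that fibre by an arc of length at most $C|x-y|$, with $C$ independent of $z$. Apply this to
\[
\{x:\ W(x)=0,\ \nabla W(x)\ne0,\ |\nabla W/|\nabla W|-e|\le\varepsilon\},
\]
the parameters being $e$, $\varepsilon$ and the coefficients of $W$. An arc in this set is orthogonal to $\nabla W$. So two points of one piece satisfy $|(x-y)\cdot e|\le C\varepsilon|x-y|$. Take $\varepsilon=\eta/(2C)$, and let $e$ run over an $\varepsilon$-net of the sphere. This covers $\Sigma$ by $O(\eta^{1-d})$ $\eta$-graphs.

By Lemma \ref{lem:thin}, the term $\one_F$ contributes $O(L^{-2/(5n)})\|f\|^2$. This proves \eqref{eq:goal} and Proposition \ref{prop:poly}.

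\subsection{Compact sets of frequencies}
From now on,
\[
p=|x|^2-t^2v(\xi),\qquad t>0 .
\]

\begin{proposition}\label{prop:local}
Let $\cK\subset\Omega_1$ be compact. For $G\in\mathcal S(\R)$, $S>0$ and $t\ge t_0(\cK)$,
\begin{equation}\label{eq:tail}
\op{G(Sp)\one_\cK(\xi)}\lesssim(S^{3/2}t^2)^{-1/5}.
\end{equation}
Moreover $\sup_{t>0}\op{\one_{p>0}\one_\cK(\xi)}<\infty$.
\end{proposition}

\begin{proof}
If $S\le t^{-4/3}$, \eqref{eq:tail} follows from Lemma \ref{lem:basic}(ii). Otherwise $St^2$ is large. Let $\cK'\subset\Omega_1$ be a compact neighbourhood of $\cK$. The set $\{\xi\in\cK:|v-\lambda|\le(St^2)^{-1}\}$ lies within $C(St^2)^{-1}$ of $\cK'\cap\{v=\lambda\}$. These level sets are tame, uniformly in $\lambda$: cover $\cK'$ by $O(\eta^{-d})$ balls of radius $c\eta$, and note that in each ball a level set lies in an $\eta$-graph. Now exchange $x$ and $\xi$, dilate by $S^{-1/2}$, and apply Lemmas \ref{lem:basic}(iii) and \ref{lem:thin} with $\alpha=CS^{-3/2}t^{-2}$. This gives \eqref{eq:tail}.

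For $t\le t_0$, the symbol $\one_{p\le0}\one_\cK$ is bounded in $L^2(\R^{2d})$, which suffices. For large $t$ put $S=t^{-4/3}$, $\lambda=t^{-1/3}$ and $a=\phi(Sp)\one_\cK$. Since
\[
\one_{p>0}=1-\phi(Sp)+\sum_{k\ge0}m(2^kSp),
\]
it remains, by \eqref{eq:tail}, to bound $\op a$.

On the support of $a$ we have $|x|\lesssim t$. So Lemma \ref{lem:basic}(ii) gives $\op{\nabla_xa}\lesssim St=\lambda$. Let $a^\flat$ be the convolution of $a$ in $x$ with $\lambda^d\varphi(\lambda x)$, where $\hat\varphi\in C_c^\infty$ and $\int\varphi=1$. By translation invariance, $\op{a-a^\flat}\lesssim1$. The operator $\Op(a^\flat)$ moves frequencies by $O(\lambda)$. Hence, with $Q$ running over a grid of cubes of side $\lambda$,
\[
\op{a^\flat}\lesssim\sup_Q\op{a^\flat\one_Q(\xi)}\lesssim\sup_Q\op{a\one_Q(\xi)} .
\]
On a cube meeting $\cK$, take an affine $\tilde v$ with $|v-\tilde v|\lesssim\lambda^2$, and put $\tilde p=|x|^2-t^2\tilde v$. Then $S(p-\tilde p)$ depends only on $\xi$ and is $O(1)$ on $Q$. We have
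\[
\phi(Sp)=-\int\phi'(r)\one_{S\tilde p\le r}\,dr+S(p-\tilde p)\int_0^1\phi'\big(S\tilde p+rS(p-\tilde p)\big)\,dr .
\]
The first term is bounded by Theorem \ref{thm:bdd}(ii). The second, restricted to $Q$, is bounded by Lemma \ref{lem:basic}(ii).
\end{proof}

\subsection{Proof of Theorem \ref{thm:bdd}(iii)}
By Lemma \ref{lem:basic}(ii), the factor $\chi$ costs at most $\|\hat\chi\|_{L^1}$, so we only consider $a_\infty$. Parts (i), (ii) and Proposition \ref{prop:local} leave only the case (Hom).

Let $N=|t\nabla P|$ and $\cK_j=\{2^j\le N<2^{j+1}\}$. Each $\cK_j$ is a dilate of $\{1\le|\nabla P|<2\}$. By Euler's identity, this set has compact closure in $\Omega_1$. Scaling and Proposition \ref{prop:local} therefore bound $\op{\one_{|x|\le N}\one_{\cK_j}}$ uniformly in $j$ and $t$. Write
\[
\one_{|x|\le N}=\sum_j\phi(2^{1-j}|x|)\one_{\cK_j}(\xi)+\sum_j\big(1-\phi(2^{1-j}|x|)\big)\one_{|x|\le N}\one_{\cK_j}(\xi).
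\]
After exchanging $x$ and $\xi$, the first sum gives an operator dominated by the Hardy--Littlewood maximal function. The terms of the second have disjoint supports in $\xi$, and supports of bounded overlap in $x$. Both are thus bounded. \qed

\section{Limit of truncated energy}\label{sec:lim}

Changing $t$ into $-t$ amounts to changing $P$ into $-P$, so we let $t\to+\infty$. We shall prove that $e^{-itP(D)}\Op(a_\delta(t))e^{itP(D)}u_0$ converges in $L^2$ to a bounded Fourier multiplier applied to $u_0$. By Theorem \ref{thm:bdd}(iii) and density, we may assume that $f=\hat u_0$ lies in $C_c^\infty(\Omega_0)$ for Theorem \ref{thm:main}, and in $C_c^\infty(\Omega_1)$ for Theorem \ref{thm:49}. Constants may depend on $f$.

\subsection{Reduction to a multiplier}
For $h\in\R^d$ put $P_h=P+h\cdot\nabla P$ and
\begin{align*}
T_{t,h}f&=e^{-itP_h}\,\mathcal F\Op(\one_{p>0})\mathcal F^{-1}(e^{itP_h}f),\\
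W_{t,h}f(\xi)&=e^{it(P_h(\xi-h)-P(\xi))}f(\xi-h).
\end{align*}
The operator $W_{t,h}$ is unitary. By Proposition \ref{prop:local}, $\|T_{t,h}f\|$ is bounded uniformly in $t$ and $h$. Fourier inversion for $\chi$ gives
\begin{equation}\label{eq:super}
\mathcal F\big[e^{-itP(D)}\Op(a_\delta(t))u(t)\big]=\frac1{(2\pi)^d}\int\hat\chi(\eta)\,W_{t,h}T_{t,h}f\,d\eta,\qquad h=t^{-\frac12-\delta}\eta,
\end{equation}
with $h=0$ if $\delta=\infty$. Fix an even $\psi\in C_c^\infty(\R)$ equal to $1$ near $0$. Let $M_\Lambda$ be defined like $M$, with the factor $\psi(\sigma/\Lambda)$ inserted in the integral.

\begin{proposition}\label{prop:wkb}
Let $q_3=\frac13|\nabla v|^2-\frac83\nabla P\cdot\nabla q$. If $f\in C_c^\infty(\Omega_1)$ and $|h|\lesssim t^{-1/2}$, then for large $t$,
\[
\|T_{t,h}f-M_{t,h}f\|\lesssim t^{-1/100},\qquad M_{t,h}=M_{t^{-3/10}}(th\cdot\nabla v,\,-2tq,\,tq_3).
\]
\end{proposition}

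\begin{proof}
Let $\Theta(z)=M_1(z,0,0)$. Then $\Theta'$ is a Schwartz function, $\Theta(-\infty)=0$ and $\Theta(+\infty)=1$. So $G(z)=\Theta(2z)-\Theta(z)$ is a Schwartz function, and
\[
\one_{p>0}=\Theta(Sp)+\sum_{k\ge0}G(2^kSp)\qquad(p\ne0).
\]
Take $S=t^{-13/10}$. By \eqref{eq:tail}, the series contributes $O(t^{-1/100})$. The first term is
\begin{equation}\label{eq:Theta}
\Theta(Sp)=\frac12+\frac1{2\pi i}\,\mathrm{p.v.}\!\int\psi(t^{3/10}\varepsilon)\,e^{i\varepsilon p/t}\,\frac{d\varepsilon}\varepsilon .
\end{equation}
On the Fourier side, $\Op(e^{i\varepsilon p/t})$ maps $e^{itP_h}f$ to $e^{-i(\varepsilon/t)\Delta_\xi}(e^{it\theta_0}f)$, where $\theta_0=P_h-\varepsilon v$. We compute this by the WKB method. Put
\begin{gather*}
\theta_1=|\nabla\theta_0|^2,\qquad\theta_2=\nabla\theta_0\cdot\nabla\theta_1,\qquad\theta_3=\tfrac13\big(|\nabla\theta_1|^2+2\nabla\theta_0\cdot\nabla\theta_2\big),\\
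\Psi(s)=t\sum_{j=0}^3(st)^j\theta_j .
\end{gather*}
Near $\operatorname{supp}f$, for $|s|\le|\varepsilon|/t$, we have $\partial_s\Psi-|\nabla\Psi|^2=O(t^2|\varepsilon|^3)$ and $\nabla\Psi,\Delta\Psi=O(t)$. Hence $\|(\partial_s+i\Delta)(e^{i\Psi}f)\|\lesssim t+t^2|\varepsilon|^3$. Duhamel's formula gives
\[
\big\|e^{-i(\varepsilon/t)\Delta}(e^{it\theta_0}f)-e^{i\Psi(\varepsilon/t)}f\big\|\lesssim|\varepsilon|+t\varepsilon^4 .
\]
With $Y=\nabla P\cdot\nabla$, we have
\begin{align*}
\theta_1&=v+h\cdot\nabla v-2\varepsilon Yv+\varepsilon^2|\nabla v|^2+O(|h|^2+|h||\varepsilon|),\\
\theta_2&=Yv-\varepsilon\big(|\nabla v|^2+2Y^2v\big)+O(|h|+\varepsilon^2),\\
\theta_3&=\tfrac13\big(|\nabla v|^2+2Y^2v\big)+O(|h|+|\varepsilon|).
\end{align*}
Since $Yv=2q$, it follows that
\[
\Psi(\varepsilon/t)=tP_h+t\big(\varepsilon h\cdot\nabla v-2q\varepsilon^2+q_3\varepsilon^3\big)+O\big(|\varepsilon|+t^{1/2}\varepsilon^2+t\varepsilon^4\big).
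\]
Inserted in \eqref{eq:Theta}, the main term gives $M_{t,h}f$. The errors, integrated against $d\varepsilon/|\varepsilon|$ over $|\varepsilon|\lesssim t^{-3/10}$, give $O(t^{-1/10})$.
\end{proof}

\subsection{Super-critical and critical cases}
Let $\delta\ge0$. By dominated convergence in \eqref{eq:super}, we may fix $\eta$. By Taylor's formula, $W_{t,h}$ converges strongly to the identity if $\delta>0$, and to multiplication by $e^{-\frac i2H\eta\cdot\eta}$ if $\delta=0$. By Lemma \ref{lem:scalar}, $M_{t,h}$ is uniformly bounded. So it suffices to find its limit almost everywhere.

On $\Omega_0$, a change of variable gives
\[
M_{t,h}=M_{t^{1/5}}\big(t^{-\delta}\eta\cdot\nabla v,\,-2q,\,t^{-1/2}q_3\big).
\]
By Lemma \ref{lem:scalar}, this tends to $M(\eta\cdot\nabla v,-2q,0)$ if $\delta=0$. If $\delta>0$, it tends to $M(0,-2q,0)$, which equals $\frac12$ because the integrand is odd. As $(2\pi)^{-d}\int\hat\chi=1$, this proves Theorem \ref{thm:main}(ii) and (iii).

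At almost every point of $\Omega_1\setminus\Omega_0$ we have $\nabla q=0$, so $q_3=\frac13|\nabla v|^2>0$. There, for $\delta>\frac16$,
\[
M_{t,h}=M_{t^{1/30}}\big(t^{\frac16-\delta}\eta\cdot\nabla v,0,q_3\big)\longrightarrow\frac12+\frac1{2\pi}\int_\R\frac{\sin(q_3\sigma^3)}\sigma\,d\sigma=\frac23 .
\]
The limiting multiplier is thus $\frac12\one_{q\ne0}+\frac23\one_{q=0}$, which proves Theorem \ref{thm:49}.

To verify \eqref{eq:G}, let $H$ be invertible, and let $\gamma(y)=c\,e^{\frac i2H^{-1}y\cdot y}$ be the function with Fourier transform $e^{-\frac i2H\eta\cdot\eta}$. Then $|c|^2=(2\pi)^{-d}|\det H|^{-1}$. Since $\nabla v=2H\nabla P$, Parseval's formula gives
\[
\int\chi(y)e^{-2i\sigma y\cdot\nabla P}\gamma(y)\,dy=\frac1{(2\pi)^d}\int\hat\chi(\eta)e^{-\frac i2H\eta\cdot\eta}e^{i(\sigma\eta\cdot\nabla v-2q\sigma^2)}d\eta .
\]
Integrate against $\frac12\delta_0+\frac1{2\pi i}\mathrm{p.v.}\,\psi(\sigma/\Lambda)/\sigma$ and let $\Lambda\to\infty$. We obtain $\mu_+=\int_{y\cdot\nabla P<0}\chi\gamma\,dy$.

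\subsection{Sub-critical case}
Let $\delta<0$ and $R=t^{1/2+\delta}$. Since $H\ne0$ on $\Omega_1$, a partition of unity lets us assume that $f$ is supported in a closed ball $B\subset\Omega_1$ on which $|\partial_e^2P|\ge c>0$, for some unit vector $e$. Put $b=\chi((x+t\nabla P)/R)\one_B(\xi)$.

Choose $\chi_1\in C_c^\infty(\R)$ with $\chi(y)=\chi(y)\chi_1(y\cdot e)$. By Lemma \ref{lem:basic}(ii) and (iii),
\[
\op b\lesssim\sup_{|I|=|J|=R}\big\|\one_I(x\cdot e)\,\one_B(D)\one_J(t\partial_eP(D))\big\|\lesssim(R\cdot R/t)^{1/2}=t^\delta .
\]
For the second inequality, fix the component of $\xi$ orthogonal to $e$, and take the Hilbert--Schmidt norm in the remaining variable. On the support of $b$ we have $|p|\lesssim t^{3/2}$. So $b\one_{p>0}$ is the sum of the symbols $b\,m(Sp)$ over dyadic $S\gtrsim t^{-3/2}$. By Lemma \ref{lem:basic}(ii) and \eqref{eq:tail},
\[
\op{b\one_{p>0}}\lesssim\sum_{S\gtrsim t^{-3/2}}\min\big(t^\delta,(S^{3/2}t^2)^{-1/5}\big)\lesssim t^\delta\log t .
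\]
This proves Theorem \ref{thm:main}(i).

\section{Study of the hypotheses}\label{sec:sharp}

\subsection{Proof of Theorem \ref{thm:iff}}
Sufficiency is Theorem \ref{thm:main}. Under (Hom) we have $\nabla v\ne0$, so necessity follows from Theorem \ref{thm:49}.

Let $P$ be a polynomial of degree $n\ge2$, with leading homogeneous part $P_n$. At a point $\omega$ maximizing $|P_n|$ on the sphere, $\nabla P_n(\omega)=nP_n(\omega)\omega$. So the part of $q$ of degree $3n-4$ takes the value $n^3(n-1)P_n(\omega)^3\ne0$ there, and $q\ne0$ a.e. If instead $P=c\cdot\xi+c_0$, then $E_\infty(u_0,t)=\|u_0\|^2$ for $t>0$ whenever $u_0$ is supported in $\{x\cdot c\le0\}$.

Let $P$ be radial, so that $q=(P')^2P''$. Since $P''=0$ a.e.\ on $\{P'=0\}$, the functions $q$ and $P''$ have the same zeros up to a null set. Suppose these zeros have positive measure. If $\{P'=0\}$ has positive measure, then $E_\infty=\|u_0\|^2$ for data with spectrum there. Otherwise, choose a compact set $Z\subset(0,\infty)$ of positive measure consisting of non-isolated zeros of $P''$, inside a compact interval where $P$ is smooth and $P'\ne0$. All derivatives of $P''$ vanish on $Z$.

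Let $f=\one_Z$. Take $\hat u_0$ proportional to $|\xi|^{(1-d)/2}f(|\xi|)$, with $\|u_0\|=\|f\|$. With $\nu=\frac d2-1$,
\[
E_\infty(u_0,t)=\int_0^\infty\Big|\int\one_{r>t|P'(\rho)|}\sqrt{r\rho}\,J_\nu(r\rho)e^{itP(\rho)}f(\rho)\,d\rho\Big|^2dr .
\]
This is unchanged by $P\mapsto-P$, so we assume $P'>0$ on the interval. We show that
\begin{equation}\label{eq:log}
\frac1{\log T}\int_1^TE_\infty(u_0,t)\frac{dt}t\longrightarrow\frac12\|u_0\|^2\qquad(T\to\infty),
\end{equation}
which excludes the limit $\frac14\|u_0\|^2$. Put
\[
G_\pm(t,r)=(2\pi)^{-1/2}\int\one_{r>tP'(\rho)}e^{-ir\rho\pm itP(\rho)}f(\rho)\,d\rho .
\]
We have $\sqrt zJ_\nu(z)=(2\pi)^{-1/2}(ce^{-iz}+\bar ce^{iz})+O(1/z)$ with $|c|=1$, and only $r\gtrsim t$ contributes. So $E_\infty^{1/2}=\|cG_++\bar c\,\overline{G_-}\|+O(t^{-1/2})$. Compute $\int|G_\pm|^2e^{-\varepsilon r}dr$ by integrating in $r$ first, and let $\varepsilon\downarrow0$. With $z=\rho-\rho'$, this gives
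\begin{gather*}
\|G_\pm\|^2=\frac12\|f\|^2+\frac1{2\pi}\iint_{Z\times Z}\frac{\sin(tb_\pm)}z\,d\rho\,d\rho',\\
b_\pm=\pm(P(\rho)-P(\rho'))-z\max(P'(\rho),P'(\rho')).
\end{gather*}
The integral $\int_1^T\sin(tb)\,dt/t$ is $O(\min(1,T|b|))$. It also equals $\frac\pi2\operatorname{sgn}b+O(|b|+|Tb|^{-1})$.

For every $k$, $|b_+|\le C_k|z|^k$ on $Z\times Z$. Splitting at $|z|=T^{-1/k}$, the logarithmic mean of the double integral for $b_+$ is at most $C/k+C_k'/\log T$ in absolute value. So the mean of $\|G_+\|^2$ tends to $\frac12\|f\|^2$.

On the other hand $-b_-/z\sim1$. So the mean of $\|G_-\|^2$ equals
\[
\frac12\|f\|^2-\frac1{4\log T}\int_{|z|>1/T}\frac{|Z\cap(Z+z)|}{|z|}\,dz+o(1).
\]
This tends to $0$, since $|Z\cap(Z+z)|\to\|f\|^2$ as $z\to0$. Hence \eqref{eq:log} holds. \qed

\subsection{Proof of Theorem \ref{thm:lusin}}
By Lemma \ref{lem:basic}(i), $\op{\one_{|x|\le N(\xi)}}$ is the norm of $f\mapsto(\mathcal S_{N(x)}f)(x)$, the Kolmogorov--Seliverstov linearization of $\mathcal S_*$. So (a) gives Theorem \ref{thm:bdd}(iii) for all $P$, and Section \ref{sec:lim} yields (b). Clearly (b) implies (c).

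Suppose (a) fails. For each $k\ge1$ there is $f_k$ with $\hat f_k\in C_c^\infty$, $\|f_k\|=1$ and $\|\mathcal S_*f_k\|>k$. The function $(R,x)\mapsto\mathcal S_Rf_k(x)$ is continuous. So we can find a finite union $Z_k$ of disjoint closed cubes, a function $N_k>0$ constant on each cube, and $\varepsilon_k>0$, such that
\[
\|(\mathcal S_{N(x)}f_k)(x)\|_{L^2(Z_k)}>k\qquad\text{whenever }|N-N_k|<\varepsilon_k\text{ on }Z_k .
\]
After a dilation and a translation, $Z_k\subset B(3ke_1,1)$. Take a smooth $P_0$ equal to $N_k\xi_1/k$ near each cube of $Z_k$, and to $|\xi|^2$ on the unit ball. By Whitney's theorem \cite{Wh}, a real-analytic $P$ approximates $P_0$, with its derivatives of order at most $2$, within any prescribed positive continuous function. We can thus arrange that $q\not\equiv0$, and that $\big|k|\nabla P|-N_k\big|<\varepsilon_k$ on $Z_k$ for all $k$. Then $\op{a_\infty(k)}\ge k-1$. By the Banach--Steinhaus theorem, (c) fails. \qed

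\appendix

\section{Technical lemmas}\label{app:A}

\subsection{Criteria for $L^2$-boundedness}

\begin{lemma}\label{lem:basic}
{\rm(i)} The norm $\op a$ is invariant under translations of $a$, under $(x,\xi)\mapsto(\lambda x,\xi/\lambda)$, and under the exchange of $x$ and $\xi$. It is lower semicontinuous for bounded a.e.\ convergence.

{\rm(ii)} If $A,B:\R^d\to\R^k$ are measurable and $G\in\mathcal S(\R^k)$, then
\[
\op{G(A(x)-B(\xi))a}\le\|\hat G\|_{L^1}\op a .
\]

{\rm(iii)} If $k=1$, the left side is also at most $C_G\sup_{I,J}\|\one_I(A(x))\Op(a)\one_J(B(D))\|$, where $I,J$ run over the intervals of length $1$.
\end{lemma}

\begin{proof}
Up to a constant, $\op a$ is the norm of the bilinear form with kernel $e^{ix\cdot\xi}a(x,\xi)$. This gives (i). It also shows that multiplying $a$ by unimodular functions of $x$ or of $\xi$ preserves the norm. So (ii) follows by Fourier inversion.

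For (iii), let $I_j=[j,j+1)$ and $G_l(z)=G(z)\phi(|z-l|)$. Then
\[
G(A-B)a=\sum_lG_l(A-B)\sum_j\one_{I_{j+l}}(A)\,\one_{I_j}(B)\,a .
\]
The inner sum is an orthogonal sum of blocks, and $\sum_l\|\hat G_l\|_{L^1}<\infty$. Apply (ii).
\end{proof}

\subsection{Schr\"odinger waves near Lipschitz graphs}
For a Lipschitz function $g$, let $g_r$ be its convolution with a fixed nonnegative $C_c^\infty$ mollifier at scale $r$.

\begin{lemma}\label{lem:comm}
If $g,\tilde g$ are real and $\eta$-Lipschitz, and $\alpha,\beta>0$ satisfy $\alpha\beta<1$, then
\[
\|[g_\alpha(x),\tilde g_\beta(D)]\|\lesssim\eta^2\log(2/\alpha\beta).
\]
\end{lemma}

\begin{proof}
First, $\|[g_r(x),\tilde g_{r'}(D)]\|\lesssim\eta^2$ if $rr'\ge1$. Indeed, after a dilation $r,r'\ge1$, so both gradients are $O(\eta)$ in $C_b^\infty$. The commutator has the symbol
\[
i\int_0^1e^{i\sigma D_x\cdot D_\xi}\big(\nabla g_r(x)\cdot\nabla\tilde g_{r'}(\xi)\big)\,d\sigma,
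\]
which is $O(\eta^2)$ in $C_b^\infty$. The Calder\'on--Vaillancourt theorem applies.

Now let $r_k=2^k\alpha$, and let $k_0$ be the first index with $r_{k_0}\beta\ge1$. Write $g_\alpha=g_{r_{k_0}}+\sum_{k<k_0}(g_{r_k}-g_{r_{k+1}})$. The first term is covered by the above. For the $k$-th term of the sum, replace $\tilde g_\beta$ by $\tilde g_{1/r_k}$; the resulting commutator is again $O(\eta^2)$. The replacement costs at most
\[
2\|g_{r_k}-g_{r_{k+1}}\|_\infty\|\tilde g_\beta-\tilde g_{1/r_k}\|_\infty\lesssim\eta r_k\cdot\eta/r_k .\qedhere
\]
\end{proof}

An \emph{$\eta$-graph} is a set $\{x_1=g(x')\}$, in some orthonormal coordinates, with $g$ $\eta$-Lipschitz on $\R^{d-1}$. For $\eta\le1$, a set on which $|(x-y)\cdot e|\le\frac\eta2|x-y|$ for a fixed unit vector $e$ lies in an $\eta$-graph, by Lipschitz extension. For $A\ge1$, a set is \emph{$A$-tame} if, for every $\eta\in(0,1]$, it is covered by at most $A\eta^{-d}$ $\eta$-graphs. This notion is invariant under dilations.

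For measurable $F$, $\lambda\in\R$ and $u\in H^2$, the Sobolev inequality for $\sigma\mapsto\one_Fe^{i\sigma(\Delta+\lambda)}u$ gives
\begin{equation}\label{eq:sob}
\|\one_Fu\|^2\le2\int_0^1\Big(\|\one_Fe^{i\sigma\Delta}u\|^2+\|\one_Fe^{i\sigma\Delta}(\Delta+\lambda)u\|^2\Big)d\sigma .
\end{equation}

\begin{lemma}\label{lem:thin}
Let $F$ lie in the $\alpha$-neighbourhood of an $A$-tame set. Then, for every unit interval $J$,
\[
\int_0^1\|\one_Fe^{i\sigma\Delta}f\|^2d\sigma\lesssim A\alpha^{2/5}\|f\|^2,\qquad\|\one_F\one_J(-\Delta)\|\lesssim A^{1/2}\alpha^{1/5}.
\]
\end{lemma}

\begin{proof}
The second bound follows from the first and \eqref{eq:sob}. We may assume $\alpha\le\frac12$. Take $\eta=c/|\log\alpha|$, with $c=c(d)$ small. It suffices to bound the integral by $C\alpha^{1/2}\|f\|^2$ when $F$ is the open $\alpha$-neighbourhood of one $\eta$-graph $\{x_1=g(x')\}$. By the $TT^*$ argument and Schur's test, it is enough to show that $\|\one_Fe^{i\sigma\Delta}\one_F\|\lesssim\alpha^{1/2}\sigma^{-1/4}$ for $0<\sigma\le1$. By the formula for the Schr\"odinger kernel, this is equivalent to
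\begin{equation}\label{eq:UP}
\|\one_F(x)\one_{F/2\sigma}(D)\|\lesssim(\alpha\beta)^{1/4},\qquad\beta=\alpha/2\sigma .
\end{equation}
We may assume $\alpha\beta<1$. The set $F/2\sigma$ is the $\beta$-neighbourhood of an $\eta$-graph $\{\xi_1=\tilde g(\xi')\}$. Put $\cA=x_1-g_\alpha(x')$ and $\cB=D_1-\tilde g_\beta(D')$. Since $\beta\ge\alpha/2$, Lemma \ref{lem:comm} gives $i[\cB,\cA]=1+\mathcal E$ with $\|\mathcal E\|\le\frac14$.

We now use a differential inequality in the manner of Mourre \cite{Mou}. Let $\hat u\in C_c^\infty(F/2\sigma)$ with $\|u\|=1$, so that $\|\cB u\|\lesssim\beta$. Put $R=(\cA-i\rho)^{-1}$, which preserves $\mathcal S$, and
\[
y(\rho)=\operatorname{Im}\langle Ru,u\rangle=\rho\|Ru\|^2\le1/\rho .
\]
We have $\partial_\rho R=iR^2=[\cB,R]-iR\mathcal ER$. Therefore
\[
|y'|\le2\|\cB u\|\|Ru\|+\tfrac14\|Ru\|^2\le C\beta^2+\frac y{2\rho},\qquad\text{so}\qquad(\sqrt\rho\,y)'\ge-C\beta^2\sqrt\rho .
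\]
Integrating from $\alpha$ to $1/\beta$ gives $\sqrt\alpha\,y(\alpha)\lesssim\sqrt\beta$. Since $|\cA|\lesssim\alpha$ on $F$, we get $\|\one_Fu\|^2\lesssim\alpha y(\alpha)\lesssim\sqrt{\alpha\beta}$. This is \eqref{eq:UP}.
\end{proof}

\section{Oscillatory integral lemmas}

\begin{lemma}\label{lem:curved}
Let $\Phi\in C^2(\R^2)$ be real, with $|\nabla^2\Phi|\le C_0$ and $\partial_x\partial_y\Phi\ge1/C_0$. Then
\[
\Big\|\sup_{b'<b}\Big|\int_{b'}^be^{i\Phi(x,y)}f(y)\,dy\Big|\Big\|_{L^2(dx)}\lesssim_{C_0}\|f\| .
\]
\end{lemma}

\begin{proof}
We may take $f$ compactly supported and $b'=-\infty$. Let $f_k=f\one_{[k,k+1)}$ and $h_k(x)=\mathcal Cf_k(\partial_y\Phi(x,k))$. By \eqref{eq:CH} and a change of variable, $\|h_k\|\lesssim\|f_k\|$. On $[k,k+1]$, the function $y\mapsto\Phi(x,y)-y\,\partial_y\Phi(x,k)$ has bounded derivative. So an integration by parts gives
\begin{equation}\label{eq:abel}
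\Big|\int_k^b\gamma(y)e^{i\Phi(x,y)}f(y)\,dy\Big|\lesssim\|\gamma\|_{C^1([k,k+1])}\,h_k(x),\qquad k\le b\le k+1 .
\end{equation}
The incomplete interval thus contributes at most $C(\sum_kh_k^2)^{1/2}$. It remains to bound $\sup_n|\sum_{k\le n}T_k|$, where $T_k(x)=\int e^{i\Phi(x,y)}f_k(y)\,dy$.

Fix $I=[l,l+1]$ and put $\omega_k=\partial_x\Phi(l,k)$, so that $\omega_{k+1}-\omega_k\ge1/C_0$. For any coefficients $c_k$,
\begin{equation}\label{eq:disc}
\Big\|\sup_n\Big|\sum_{k\le n}c_ke^{i\omega_kx}\Big|\Big\|_{L^2(I)}\lesssim\|c\|_{\ell^2}.
\end{equation}
To see this, translate $I$ to $[0,1]$ and apply \eqref{eq:CH} to $\sum_kc_k\one_{[\omega_k,\omega_k+1/C_0)}$. Now let $G_k=e^{-i\omega_kx}T_k$. By \eqref{eq:abel}, with $\gamma=1$ and $\gamma=\partial_x\Phi(x,\cdot)-\omega_k$, we have $|G_k|+|G_k'|\lesssim h_k$ on $I$. For $x\in I$,
\[
G_k(x)=\int_I\big(G_k(z)+(z-l-\one_{z>x})G_k'(z)\big)\,dz .
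\]
Minkowski's inequality and \eqref{eq:disc} give $\|\sup_n|\sum_{k\le n}T_k|\|_{L^2(I)}^2\lesssim\int_I\sum_kh_k^2$. Sum over $l$.
\end{proof}

The last lemma is classical; see \cite{SW0,SW}.

\begin{lemma}\label{lem:scalar}
The function $M_\Lambda(c)$ is bounded uniformly in $\Lambda>0$ and $c\in\R^3$. If $\Lambda\to\infty$ and $c\to c^*\ne0$, then $M_\Lambda(c)\to M(c^*)$.
\end{lemma}

\begin{proof}
Let $c$ range over a compact subset of $\R^3\setminus\{0\}$. On $|\sigma|\le1$ we may subtract $1$ from the exponential, and the integrand is then bounded. By van der Corput's lemma for polynomial phases \cite[Proposition 2.1]{SW}, the range $2^k\le|\sigma|\le2^{k+1}$ contributes $O(2^{-k/3})$, uniformly in $\Lambda$. This proves the convergence, and the bound on compact sets. A dilation of $\sigma$ reduces any $c\ne0$ to $\max_j|c_j|=1$, and $M_\Lambda(0)=\frac12$.
\end{proof}

\end{document}
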